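\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[smalltableaux,centertableaux]{ytableau}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\csf}[1][\lambda]{\mathrm{CSF}(#1)}
\newcommand{\pop}[1][\lambda]{\mathrm{POP}(#1)}
\newcommand{\GT}{\mathrm{GT}(\lambda)}
\newcommand{\wl}{W_\lambda(X_n;q)}
\newcommand{\cs}{\mathcal{C}}
\newcommand{\barsig}{\overline{\sigma}}
\newcommand{\bartau}{\overline{\tau}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\quinv}{quinv}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\SE}{SE}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\bcomp}{boxcomp}
\DeclareMathOperator{\rsort}{rsort}
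\DeclareMathOperator{\splice}{splice}
\DeclareMathOperator{\dsplice}{dsplice}

\begin{document}
\title[Binary words and $q$-Whittaker polynomials]
{Binary words and the monomial expansions of $q$-Whittaker polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhattacharya, Ratheesh and Viswanath found two bijections from column strict
fillings to partition overlaid patterns. These carry {\em inv} and {\em quinv}
to the size of the overlay, commute with projection and branching, and differ
by box complementation. We give a short, self-contained proof of their full
theorem by encoding a sequence of columns as a triangular array of binary
words. The encoding is bijective for every ordering of the column lengths and
is unchanged by splicing. The statistics {\em quinv} and {\em inv} count the
subwords $01$ and $10$.
\end{abstract}
\maketitle

\section{Introduction}

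Fix $n\geq 1$ and a partition $\lambda=(\lambda_1\geq\cdots\geq\lambda_n\geq 0)$.
The $q$-Whittaker polynomial $\wl$, in the variables $X_n=(x_1,\dots,x_n)$,
enumerates column strict fillings of shape $\lambda$ by either the $\inv$
statistic of Haglund--Haiman--Loehr \cite{HHL} or the $\quinv$ statistic of
Ayyer--Mandelshtam--Martin \cite{AMM}. Through the fermionic formula
\cite{Kir}, it also enumerates partition overlaid patterns \cite{RRV}.
Bhattacharya, Ratheesh and Viswanath matched these three models by bijections
that respect projection and branching (Theorem~\ref{thm:main} below).

Their proof is outlined in \cite[\S6]{BRV1} and carried out in \cite{BRV2}, and
we know of no other. It attaches two counts of triples to each cell, and shows
that these are bounded, monotone and complementary. It then builds the inverse
map row by row, and within each row entry by entry. Compatibility with
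branching comes from an analysis of the individual splice steps, and the
well-definedness of the branching map is a separate proposition. Other
comparisons of $\inv$ with $\quinv$ appear in \cite{Bha,JL}. Basu and
Bhattacharya \cite{BB} give a short recursion that removes the largest entry
and sorts the columns by length, but it produces statistics different from
$\inv$ and $\quinv$.

Our aim is a simpler proof of the whole theorem. We leave the columns
unsorted, and prove a stronger statement: one map, given by binary words, is a
bijection for {\em every} ordering of the column lengths. In this generality,
branching is just deletion of the largest entry, so bijectivity follows by a
one-step induction. A splice only interchanges letters of different words, and
hence changes nothing. The bounds, monotonicity and complementarity reduce to
counting the letters of a word. The row-by-row inverse is not needed, and the
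well-definedness of the branching map becomes a consequence of injectivity.

The theorem and the bijections themselves are due to \cite{BRV1,BRV2}. The
closest antecedent of our words is also there: the overlays are read off from
crossings and non-crossings of coloured lattice paths, in the sense of
\cite{GW}, in \cite[\S8]{BRV1} and the last section of \cite{BRV2}. Those papers
offer this as an interpretation of the theorem, whereas the words are the basis
of our proof. Unsorted columns already occur in the definition of their
branching map and, as we recall it, in the study of splices in
\cite{BRV2}.\footnote{Our account of the later sections of \cite{BRV2}
otherwise rests on its introduction and on the outline in \cite{BRV1}.}
Recording the positions of the largest entry by partitions in rectangles is the
usual reading of the branching rule; see \cite[\S2]{BB}.

Sections~\ref{sec:stats}--\ref{sec:main} contain the definitions and
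statements, which follow \cite{BRV1}. The entire proof is in \S\ref{sec:proof},
and it uses no result from the literature.

\section{The inv and quinv expansions of $\wl$}\label{sec:stats}

Write $[n]=\{1,\dots,n\}$, and draw Young diagrams in the English convention.
A {\em column} is a subset $\sigma=\{\sigma_1<\sigma_2<\cdots\}$ of $[n]$,
written from top to bottom. Its {\em length} is $|\sigma|$. We put
\[ \sigma_0=0, \qquad \sigma_i=\infty \ \text{ for } i>|\sigma|. \]
A {\em column strict filling} of shape $\lambda$ is a sequence $F$ of columns
whose lengths are the nonzero parts $\lambda'_1\geq\lambda'_2\geq\cdots$ of the
conjugate partition. Let $\csf$ be the set of these, and let $x^F$ be the
product of $x_{F(u)}$ over the cells $u$.

For $F\in\csf$, let $\Inv(F)$ be the set of pairs of cells $(u,u')$ with
$F(u)>F(u')$ such that either $u$ is left of $u'$ in the same row, or $u$ is one
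row below $u'$ and strictly to its right. Let $\arm(u)$ count the cells to the
right of $u$ in its row. Every cell of $F$ below the first row is a descent, so
the definition in \cite{HHL} reads
\begin{equation}\label{eq:inv}
 \inv(F)=|\Inv(F)|-\sum_{u\text{ below the first row}}\arm(u).
\end{equation}
The statistic $\quinv$ counts quinv-triples \cite{AMM}. In a column strict
filling, such a triple amounts to a column $\sigma$, a column $\tau$ to its
right, and a row $i$ with $\sigma_i<\tau_i<\sigma_{i+1}$ \cite[\S6.1]{BRV1}.
Thus
\begin{equation}\label{eq:quinv}
 \quinv(F)=\sum_{\sigma\text{ left of }\tau} d(\sigma,\tau),
 \qquad d(\sigma,\tau):=\#\{i\geq 1:\sigma_i<\tau_i<\sigma_{i+1}\}.
\end{equation}
Here and below, equal columns in different positions are counted separately.
The two expansions are $\wl=\sum_{F\in\csf}x^Fq^{v(F)}$ for $v=\inv,\quinv$.

\section{Fermionic formula for $\wl$}

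\subsection{Partition overlaid patterns}
For an integer array $T=(T^j_i:1\leq i\leq j\leq n)$, set
\[ \NE_{ij}(T)=T^{j+1}_i-T^j_i,\qquad \SE_{ij}(T)=T^j_i-T^{j+1}_{i+1}
   \qquad(1\leq i\leq j<n). \]
The set $\GT$ of Gelfand--Tsetlin patterns consists of the arrays with bottom
row $T^n=\lambda$ for which all these differences are nonnegative. We identify
$T\in\GT$ with the semistandard tableau that has $T^j_i$ entries $\leq j$ in
row $i$. This defines $x^T$.

A partition {\em in the $a\times b$ box} is a sequence
$b\geq\pi_1\geq\cdots\geq\pi_a\geq 0$ of integers, and $|\pi|$ is its sum.
The set $\pop$ of {\em partition overlaid patterns} consists of the pairs
$(T,\Lambda)$, where $T\in\GT$ and $\Lambda$ assigns to each $1\leq i\leq j<n$
a partition $\Lambda_{ij}$ in the $\NE_{ij}(T)\times\SE_{ij}(T)$ box. With
$|\Lambda|=\sum|\Lambda_{ij}|$, the fermionic formula takes the form \cite{RRV}
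\[ \wl=\sum_{(T,\Lambda)\in\pop}x^Tq^{|\Lambda|}. \]

\subsection{Projection and branching}
Projection is the map $\pr(T,\Lambda)=T$. The branching map $\br$ erases the
row $T^n$ and the partitions $\Lambda_{i,n-1}$. Its value lies in $\pop[\mu]$,
where $\mu=T^{n-1}$ satisfies $\lambda_i\geq\mu_i\geq\lambda_{i+1}$ for
$1\leq i<n$. We write $\mu\prec\lambda$ for this condition. The sets
$\pop[\mu]$ and $\csf[\mu]$ are always formed with $n-1$ in place of $n$. When
$n-1=0$, each consists of one empty object.

\subsection{Box complementation}
The complement of $\pi$ in the $a\times b$ box is
$\pi^c=(b-\pi_a,\dots,b-\pi_1)$. The involution $\bcomp$ of $\pop$ keeps $T$
and complements each $\Lambda_{ij}$ in its own box. By definition,
\begin{equation}\label{eq:bc}
 \pr\circ\bcomp=\pr,\qquad \br\circ\bcomp=\bcomp\circ\br.
\end{equation}

\section{Projection and branching for fillings}

\subsection{Projection: rowsort}
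For $F\in\csf$, the filling $\rsort(F)$ has the same entries as $F$ in each
row, arranged in weakly increasing order.

\subsection{Branching: delete-and-splice}
Let $\sigma,\tau$ be columns with $|\tau|=|\sigma|+1$. Let $k$ be the largest
index with $1\leq k\leq|\tau|$ and $\sigma_{k-1}<\tau_k$; it exists because
$\sigma_0=0$. Then $\splice(\sigma,\tau)=(\barsig,\bartau)$, where
\[ \barsig=(\sigma_1,\dots,\sigma_{k-1},\tau_k,\dots,\tau_{|\tau|}),\qquad
   \bartau=(\tau_1,\dots,\tau_{k-1},\sigma_k,\dots,\sigma_{|\sigma|}). \]
The choice of $k$ says that
\begin{equation}\label{eq:k}
 \sigma_{k-1}<\tau_k,\qquad \tau_{i+1}\leq\sigma_i\ \text{ for all } i\geq k,
\end{equation}
where both sides of the second inequality are $\infty$ once $i\geq|\tau|$. In
particular $\barsig$ and $\bartau$ are strictly increasing, so they are columns.

For any sequence $G$ of columns, let $G^\dag$ be the result of removing $n$
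from every column that contains it. Columns that become empty keep their
places. To compute $\dsplice(F)$ for $F\in\csf$, start from $F^\dag$. While the
column lengths are not weakly decreasing, choose adjacent columns
$(\sigma,\tau)$ with $|\tau|=|\sigma|+1$ and replace them by
$\splice(\sigma,\tau)$. At the end, discard the empty columns.

The following facts from \cite[\S4]{BRV1} are needed to state the theorem. We
prove them along with it.

\begin{proposition}\label{prop:wd}
Let $F\in\csf$. (i) The filling $\rsort(F)$ is semistandard, so it lies in
$\GT$. (ii) The procedure above never gets stuck, and it terminates. Its output
does not depend on the choices made, and lies in $\csf[\mu]$ for some
$\mu\prec\lambda$.
\end{proposition}

\section{The main theorem}\label{sec:main}

\begin{thm}[{\cite[Theorem 1]{BRV1}}]\label{thm:main}
For every $n\geq 1$ and every partition $\lambda$ with at most $n$ nonzero
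parts, there are bijections $\psi_{\inv},\psi_{\quinv}:\csf\to\pop$ such that,
for $v=\inv$ and $v=\quinv$:
\begin{enumerate}
\item[1.] If $\psi_v(F)=(T,\Lambda)$, then $x^F=x^T$ and $v(F)=|\Lambda|$.
\item[2.] {\rm(A)} $\pr\circ\,\psi_v=\rsort$, and\/
          {\rm(B)} $\br\circ\,\psi_v=\psi_v\circ\dsplice$.
\item[3.] $\psi_{\quinv}=\bcomp\circ\,\psi_{\inv}$.
\end{enumerate}
\end{thm}

As in \cite{BRV1}, parts 1, 2(A) and 3 immediately give the following.

\begin{corollary}
For $T\in\GT$ and $v=\inv,\quinv$,
\[ \sum_{\rsort(F)=T}q^{v(F)}
   =\prod_{1\leq i\leq j<n}\qbinom{\NE_{ij}(T)+\SE_{ij}(T)}{\NE_{ij}(T)}. \]
Each $F$ in this sum has $\inv(F)+\quinv(F)=\sum_{i,j}\NE_{ij}(T)\SE_{ij}(T)$.
\end{corollary}

\begin{corollary}\label{cor:omega}
The map $\Omega=\psi_{\inv}^{-1}\circ\psi_{\quinv}$ is an involution of $\csf$
that preserves $\rsort$ and exchanges $\inv$ with $\quinv$.
\end{corollary}

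\section{Proof of the main theorem}\label{sec:proof}

\subsection{The words of a sequence of columns}
Let $G$ be any finite sequence of columns. The lengths may come in any order
and may be zero. The {\em shape} of $G$ is the partition whose $i$th part is
the number of columns of length at least $i$. Define the array $T=T(G)$ by
\[ T^j_i=\#\{\text{columns $\sigma$ of $G$ with }\sigma_i\leq j\}. \]
Its bottom row $T^n$ is the shape of $G$.

For $1\leq i\leq j<n$, define a binary word $w_{ij}(G)$ as follows.
\begin{quote}
Go from left to right through the columns $\sigma$ with $|\sigma\cap[j+1]|=i$.
Each writes $1$ if it contains $j+1$, and $0$ otherwise.
\end{quote}
Equivalently, in the word $w_{ij}(G)$,
\begin{equation}\label{eq:letters}
 \sigma\text{ writes }1\iff\sigma_i=j+1,\qquad
 \sigma\text{ writes }0\iff\sigma_i<j+1<\sigma_{i+1}.
\end{equation}

\begin{lemma}\label{lem:count}
The word $w_{ij}(G)$ has $\NE_{ij}(T)$ ones and $\SE_{ij}(T)$ zeros. In
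particular, $T$ is a Gelfand--Tsetlin pattern.
\end{lemma}

\begin{proof}
By \eqref{eq:letters} there are $T^{j+1}_i-T^j_i$ ones. The zeros come from the
columns that satisfy $\sigma_i\leq j$ but not $\sigma_{i+1}\leq j+1$. The second
inequality implies the first, so there are $T^j_i-T^{j+1}_{i+1}$ zeros.
\end{proof}

Given a word $w$ with $a$ ones and $b$ zeros, count the zeros to the left of
each $1$, and list these numbers from the last $1$ to the first. The result
$\pi(w)$ is a partition in the $a\times b$ box. This classical map is a
bijection, since a partition in the box specifies exactly where to insert $a$
ones among $b$ zeros. The parts of $\pi(w)^c$ count the zeros to the right of
each $1$. Hence
\begin{equation}\label{eq:sub}
 |\pi(w)|=\#\{\text{subwords $01$ of }w\},\qquad
 |\pi(w)^c|=\#\{\text{subwords $10$ of }w\},
\end{equation}
where the two letters of a subword need not be adjacent.

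For $G$ of shape $\lambda$, Lemma~\ref{lem:count} allows us to define
\[ \Psi_n(G)=\Bigl(T(G),\ \bigl(\pi(w_{ij}(G))\bigr)_{1\leq i\leq j<n}\Bigr)
   \in\pop. \]
Empty columns have no effect on $\Psi_n$. The rows $T^j$ with $j<n$ and the
words $w_{ij}$ with $j+1<n$ depend only on the entries less than $n$.
Therefore
\begin{equation}\label{eq:del}
 \br(\Psi_n(G))=\Psi_{n-1}(G^\dag).
\end{equation}

\subsection{Bijectivity}
For $\gamma\in\{0,\dots,n\}^m$, let $\cs_n(\gamma)$ be the set of sequences of
$m$ subsets of $[n]$ with lengths $\gamma_1,\dots,\gamma_m$, in this order.

\begin{proposition}\label{prop:bij}
Suppose that $\#\{c:\gamma_c\geq i\}=\lambda_i$ for $1\leq i\leq n$. Then
$\Psi_n:\cs_n(\gamma)\to\pop$ is a bijection.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=0$ both sets have one element. Let $n\geq 1$,
fix $(T,\Lambda)\in\pop$, and put $\mu=T^{n-1}$. For $1\leq i<n$, let $w_i$ be
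the word with $\lambda_i-\mu_i$ ones and $\mu_i-\lambda_{i+1}$ zeros such that
$\pi(w_i)=\Lambda_{i,n-1}$. By Lemma~\ref{lem:count} and \eqref{eq:del}, a
sequence $G\in\cs_n(\gamma)$ maps to $(T,\Lambda)$ if and only if
\[ \text{(a) } w_{i,n-1}(G)=w_i\text{ for }1\leq i<n,
   \qquad\text{(b) }\Psi_{n-1}(G^\dag)=\br(T,\Lambda). \]

The word $w_{i,n-1}(G)$ records which columns of length $i$ contain $n$. There
are $\lambda_i-\lambda_{i+1}$ columns of this length, one for each letter of
$w_i$. Columns of length $n$ always contain $n$, and empty columns never do. So
(a) says precisely that $n$ occurs in a prescribed set of positions.

Subtract $1$ from $\gamma$ in these positions to obtain
$\gamma^\dag\in\{0,\dots,n-1\}^m$. Then $G\mapsto G^\dag$ is a bijection from
the sequences satisfying (a) onto $\cs_{n-1}(\gamma^\dag)$. For $1\leq i<n$,
exactly $\lambda_i-\mu_i$ entries of $\gamma$ drop from $i$ to $i-1$, so
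$\#\{c:\gamma^\dag_c\geq i\}=\mu_i$. By induction, exactly one
$G^\dag\in\cs_{n-1}(\gamma^\dag)$ satisfies (b).
\end{proof}

\subsection{Invariance under splicing}

\begin{lemma}\label{lem:splice}
Let $(\sigma,\tau)$ be adjacent columns of $G$ with $|\tau|=|\sigma|+1$.
Replacing them by $(\barsig,\bartau)=\splice(\sigma,\tau)$ does not change
$\Psi_n(G)$.
\end{lemma}

\begin{proof}
Every entry stays in its row, so $T(G)$ is unchanged. Put $p=\tau_k$. By
\eqref{eq:k}, we have $\sigma_{k-1}<p<\tau_{k+1}\leq\sigma_k$. Thus $\sigma$
and $\tau$ each have exactly $k-1$ entries less than $p$, and the splice
exchanges their remaining entries.

Fix $j$ and put $e=j+1$. What a column writes in the words $w_{ij}$, as $i$
varies, depends only on its number of entries $\leq e$ and on whether it
contains $e$. If $e<p$, the splice changes neither datum.

If $e\geq p$, then $\barsig$ writes what $\tau$ wrote, and $\bartau$ writes
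what $\sigma$ wrote. Let $r=|\tau\cap[e]|$. Then $r\geq k$, so \eqref{eq:k}
gives $e<\tau_{r+1}\leq\sigma_r$, that is, $|\sigma\cap[e]|<r$. Hence $\sigma$
and $\tau$ do not write in the same word. Since they are adjacent, interchanging
their contributions changes no word.
\end{proof}

\subsection{The two statistics}

\begin{lemma}\label{lem:stat}
For $F\in\csf$, the words $w_{ij}(F)$ contain $\quinv(F)$ subwords $01$ and
$\inv(F)$ subwords $10$ in total.
\end{lemma}

\begin{proof}
Take two columns $\sigma,\tau$ of $F$, in either order. By \eqref{eq:letters},
$\sigma$ writes $0$ and $\tau$ writes $1$ in $w_{ij}$ exactly when
$\sigma_i<\tau_i<\sigma_{i+1}$ and $j=\tau_i-1$. These conditions force
$i\leq j<n$, because $i\leq\sigma_i<\tau_i\leq n$. So this happens in exactly
$d(\sigma,\tau)$ words. By \eqref{eq:quinv} the number of subwords $01$ is
$\quinv(F)$, and it remains to show that
\begin{equation}\label{eq:refinv}
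 \inv(F)=\sum_{\sigma\text{ left of }\tau}d(\tau,\sigma).
\end{equation}

Let $\sigma$ be left of $\tau$, and put $\ell=|\tau|$, so that
$1\leq\ell\leq|\sigma|$. Write $\chi(P)$ for $1$ if $P$ holds and $0$
otherwise. The cells of $\tau$ account for $\ell-1$ units of the arms of cells
of $\sigma$ in \eqref{eq:inv}. Thus this pair of columns contributes
\begin{multline*}
 \sum_{i=1}^{\ell}\chi(\tau_i<\sigma_i)
 +\sum_{i=1}^{\ell-1}\chi(\sigma_i<\tau_{i+1})-(\ell-1)\\
 =\sum_{i=1}^{\ell}
 \bigl(\chi(\tau_i<\sigma_i)+\chi(\sigma_i<\tau_{i+1})-1\bigr)
\end{multline*}
to $\inv(F)$, where we used $\tau_{\ell+1}=\infty$. Since $\tau_i<\tau_{i+1}$,
at least one of the two inequalities in each summand holds. The sum therefore
counts the $i$ for which both hold, and this number is $d(\tau,\sigma)$.
\end{proof}

Identity \eqref{eq:refinv} is \cite[Proposition 3]{BRV1}, reproved here. As
noted there, its right-hand side is a statistic of Zelevinsky
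\cite[\S2.2]{Kir}.

\subsection{Proof of Proposition~\ref{prop:wd} and Theorem~\ref{thm:main}}
On $\csf=\cs_n(\lambda')$, define
\[ \psi_{\quinv}=\Psi_n,\qquad \psi_{\inv}=\bcomp\circ\,\Psi_n. \]
These are bijections by Proposition~\ref{prop:bij}. Part 3 holds because
$\bcomp$ is an involution.

Let $F\in\csf$ and $T=T(F)$. By Lemma~\ref{lem:count}, $T$ is a semistandard
tableau, and by definition it has the same entries as $F$ in each row. Hence
$T=\rsort(F)$ and $x^T=x^F$. This proves Proposition~\ref{prop:wd}(i) and part
2(A). Lemma~\ref{lem:stat} and \eqref{eq:sub} give the rest of part 1.

We turn to branching. In $F^\dag$, no column is longer by two or more than a
column to its left. A splice replaces adjacent lengths $\ell-1,\ell$ by
$\ell,\ell-1$, and so preserves this property. Hence a splice is available
whenever the lengths are not weakly decreasing. Each splice lowers by one the
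number of pairs of columns with the shorter one on the left, so the procedure
terminates.

Let $D$ be the output for any sequence of choices. By Lemma~\ref{lem:splice}
and \eqref{eq:del},
\begin{equation}\label{eq:final}
 \Psi_{n-1}(D)=\Psi_{n-1}(F^\dag)=\br(\Psi_n(F)).
\end{equation}
Comparing bottom rows shows that $D\in\csf[\mu]$ with
$\mu=T^{n-1}\prec\lambda$. By Proposition~\ref{prop:bij}, $\Psi_{n-1}$ is
injective on $\csf[\mu]$, so \eqref{eq:final} determines $D$. This proves
Proposition~\ref{prop:wd}(ii). Finally, \eqref{eq:final} is part 2(B) for
$v=\quinv$, and the case $v=\inv$ follows from \eqref{eq:bc}. \qed

\medskip
As an example, take $n=4$, $\lambda=(5,3,0,0)$ and
\[ F=\ytableaushort{12132,432}\,. \]
The word $w_{33}$ is empty, and the others are
\[ w_{11}=011,\quad w_{12}=010,\quad w_{22}=10,\quad
   w_{13}=00,\quad w_{23}=100. \]
Thus $\quinv(F)=3$ and $\inv(F)=4$. Deleting the $4$ and splicing twice gives
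\[ F^\dag=\ytableaushort{12132,\none 32}\ \longrightarrow\
   \ytableaushort{12132,3\none 2}\ \longrightarrow\
   \ytableaushort{11232,32}=\dsplice(F). \]
All three sequences have $w_{11}=011$, $w_{12}=010$ and $w_{22}=10$.

\section{Concluding remarks}

The maps constructed above coincide with those of \cite{BRV1}. A cell in row
$i$ with entry $j+1>i$ corresponds to a letter $1$ of $w_{ij}(F)$. By
\eqref{eq:letters}, the numbers of zeros to the left and to the right of this
letter are the quantities $\mathrm{zcount}$ and $\overline{\mathrm{zcount}}$
from which the overlays of \cite[\S6]{BRV1} are assembled. Complementing
$\pi(w)$ amounts to reversing $w$, so the involution $\Omega$ of
Corollary~\ref{cor:omega} reverses every word.

To compare with the lattice path picture, draw a column $\sigma$ as the path
through the points $(e,|\sigma\cap[e]|)$ for $0\leq e\leq n$. The word $w_{ij}$
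lists the steps by which the paths arrive at $(j+1,i)$. The proof of
Lemma~\ref{lem:splice} shows that $(p-1,k-1)$ is the last common point of the
paths of $\sigma$ and $\tau$. A splice is therefore the exchange of tails
familiar from the Lindstr\"om--Gessel--Viennot argument \cite{GV}.

\end{document}
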